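\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\sN}{\mathsf N}
\newcommand{\sO}{\mathsf O}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Log-open correspondence and BPS integrality for orbifold Looijenga pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bousseau, Brini and van Garrel proved log-local and log-open correspondences, and a BPS integrality theorem, for three families of orbifold Looijenga pairs. We replace these families by general classes. The all-genus log-open correspondence holds for all nef orbifold pairs of toric type. For two or three boundary components it extends to arbitrary winding profiles, with only one component assumed nef. All-genus BPS integrality holds for every orbifold Looijenga pair, with no positivity or toric hypothesis. The genus zero log-local correspondence holds for every nef orbifold pair.
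\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{BBvG1}, Bousseau, Brini and van Garrel related the log Gromov--Witten (GW) theory of a smooth Looijenga pair $(Y,D=D_1+\dots+D_l)$ with nef components to local GW theory, to the open GW theory of a toric Calabi--Yau threefold, and to integral BPS invariants. In \cite{BBvG2} they allowed quotient singularities at the nodes of $D$. They proved these statements for three families, namely $\PP(1,a,b)$ and its one-point blow-up with two choices of boundary, by evaluating every invariant in closed form.

The explicit smooth cases were extended in \cite{BS}. Building on \cite{vGNS}, Schuler \cite{S} gave a geometric proof of the log-open correspondence for smooth $Y$ and $l=2$, under a toric deformation hypothesis, and deduced integrality from \cite{Yu}. He asked about $l\ge3$, and conjectured integrality for $l=2$ without the toric hypothesis. Integrality with a single contact point is due to Bousseau \cite{B2}. In genus zero, open invariants with several branes are compared with formal relative and local invariants in \cite{YZZ}. To our knowledge, for singular $Y$ or $l\geq 3$ the all-genus statements of \cite{BBvG1,BBvG2} were known only in explicitly solved cases.

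We prove the following.
\begin{description}
\item[Log-open] the correspondence holds for all nef orbifold pairs of toric type. For $l=2,3$ we prove a version with arbitrary contact orders, in which only $D_l$ is nef (Theorem~\ref{thm:open}).
\item[BPS integrality] it holds in all genera, for all orbifold pairs and all $l$, and with any number $s\geq2$ of contact points (Theorem~\ref{thm:bps}).
\item[Log-local] as a genus zero complement, it holds for all nef orbifold pairs (Theorem~\ref{thm:loc}).
\end{description}
Toric type is the hypothesis under which we construct the open geometry, and Example~\ref{ex:sharp} shows that its most obvious weakening makes the correspondence false. We do not define open invariants for other pairs, and we do not extend the quiver theorem of \cite{BBvG2}.

\section{Setup and main results}

\subsection{The enumerative theories}

Write $q=e^{i\hbar}$ and $[k]=q^{k/2}-q^{-k/2}$, and let $\wedge$ be the determinant on $\R^2$. An \emph{orbi-pair} is a normal projective rational surface $Y$ with an anticanonical cycle $D=D_1+\dots+D_l$ of $l\ge2$ smooth rational curves, such that $Y$ is smooth away from the nodes of $D$ and $(Y,D)$ is \'etale locally toric at the nodes. It is \emph{nef} if every $D_j$ is. Curve classes $d$ are taken in $\Pic(Y)$, the lattice denoted $\mathrm H_2(Y,\Z)$ in \cite{BBvG2}, and we put $e_j=d\cdot D_j$.

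\subsubsection{Log invariants}
A \emph{contact datum} $\delta$ is a class $d$ with partitions $\nu^j$ of the numbers $e_j\geq0$, having $s\ge2$ parts in total. Each part $c$ of $\nu^j$ labels a marked point of contact order $c$ along $D_j$, and is declared \emph{free} or \emph{fixed}. The number $s_0$ of free parts is at least one. Adding $s_0-1$ interior markings, we set
\[
N_{g,\delta}=\int_{[\overline{\mathrm M}^{\log}_{g,\delta}(Y,D)]^{\rm vir}}(-1)^g\lambda_g\prod_{i=1}^{s_0-1}\ev_i^*[\mathrm{pt}_Y]\prod_{c\text{ fixed}}c\,\ev_c^*[\mathrm{pt}_D],
\qquad
\sN_\delta(q)=\frac{\sum_g N_{g,\delta}\hbar^{2g-2+s}}{(2\sin(\hbar/2))^{s-2}}.
\]
If $\nu^j=(e_j)$ for all $j$ and all parts are free, these are the invariants $N^{\log}_{g,d}$ and $\sN^{\log}_d$ of \cite{BBvG2}.

\subsubsection{Local invariants}
Let $\mathcal Y$ be the canonical smooth stack over $Y$. For a nef pair and all $e_j>0$, put
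\[
N_d^{\rm loc}=\int_{[\overline{\mathrm M}_{0,l-1}(\mathcal Y,d)]^{\rm vir}}\prod_{j=1}^l c_{\rm top}\big(R^1\pi_*\varphi^*\cO(-D_j)\big)\prod_{i=1}^{l-1}\ev_i^*[\mathrm{pt}],
\]
where the markings are untwisted, $\pi$ is the universal curve and $\varphi$ the universal map.

\subsubsection{Open invariants}\label{sec:defopen}
Take a complete fan whose primitive generators are, in anticlockwise order,
\[
\rho_0,\dots,\rho_n,\ v_1,\dots,v_{l-1},\qquad \rho_{k-1}\wedge\rho_k=1\quad(1\le k\le n).
\]
Let $Y$ be its toric surface, with divisors $C_0,\dots,C_n,D_1,\dots,D_{l-1}$. Assume that $C_0+\dots+C_n$ is nef, and let $D_l$ be a general member of its linear system. This is an orbi-pair by Lemma~\ref{lem:model}. We say that it and its deformations are \emph{of toric type}. This is an orbifold form of the toric condition in \cite[Definition~6.3]{BBvG1}, with no positivity asked of $D_1,\dots,D_{l-1}$. Put
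\[
f_k=C_k^2,\qquad r_1=\rho_n\wedge v_1,\qquad r_2=v_{l-1}\wedge\rho_0 .
\]

Let $l\in\{2,3\}$. The open geometry is the canonical bundle $X$ of $Y\setminus\bigcup_{j<l}D_j$. It has a brane on $C_n$ with rational framing $f_n$ and, if $l=3$, a brane on $C_0$ with framing $f_0$. As in \cite{BBvG2}, its open GW invariants are given by the topological vertex \cite{AKMV,LLLZ}:
\begin{align}
Z&=\sum_{\alpha_0,\dots,\alpha_n}\mathsf s_{\alpha_0}(-x')\,\mathsf s_{\alpha_n}(x)\prod_{k=1}^nW_{\alpha_{k-1}\alpha_k}\prod_{k=0}^n q^{f_k\kappa(\alpha_k)/2}\big((-1)^{f_k}Q_k\big)^{|\alpha_k|},\label{eq:Z}\\
W_{\alpha\beta}&=q^{(\kappa(\alpha)+\kappa(\beta))/2}\sum_\eta \mathsf s_{\alpha^t/\eta}(q^\varrho)\,\mathsf s_{\beta^t/\eta}(q^\varrho).\notag
\end{align}
The sums run over partitions, $\kappa$ is twice the sum of contents, and $(-1)^f=e^{i\pi f}$. Schur functions are written in the power sums $x=(x_1,x_2,\dots)$, and $q^\varrho$ is the specialisation $x_k=1/[k]$. We set $x'=0$ if $l=2$. The sign of $x'$ orients the second brane as in \cite[Example~III]{BBvG2}.

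A class has a unique expression $d=\sum_k b_kC_k$ with $b_k\in\mathbb Q$, where we require $b_0=0$ if $l=2$. Then $b_n=r_1e_1$, and $b_0=r_2e_2$ if $l=3$. For partitions $\nu^j$ of $e_j$, $j<l$, let
\[
\sO_{d,\nu}(q)=\Big[\prod_kQ_k^{b_k}\Big]\ \prod_{c\in\nu^1}\frac{\partial}{\partial x_{r_1c}}\prod_{c\in\nu^2}\frac{\partial}{\partial x'_{r_2c}}\ \log Z\,\Big|_{x=x'=0},
\]
omitting the second product if $l=2$. If each $\nu^j$ has one part we write $\sO_d$. This is $\sO_{\iota^{-1}(d)}$ in \cite{BBvG2}.

\begin{example}
Examples I, II and III of \cite{BBvG2} are of toric type, with $(n,l)=(1,2)$, $(2,2)$ and $(1,3)$. For a different kind of example let $f\geq1$, take $\rho_0=(1,0)$, $\rho_1=(0,1)$, $\rho_2=(-1,-f)$, and choose the $v_j$ anywhere in the cone spanned by $(-1,-f-1)$ and $(1,-1)$. Then $X=\cO_{\PP^1}(f)\oplus\cO_{\PP^1}(-f-2)$.
\end{example}

\subsubsection{BPS invariants}
Write $k\mid\delta$ if $k$ divides $d$ and all the parts. With $\mu$ the M\"obius function, set
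\begin{equation}\label{eq:Omega}
\Omega_\delta(q)=\frac{[1]^2}{\prod_j\prod_{c\in\nu^j}[c]}\sum_{k\mid\delta}\mu(k)(-1)^{d\cdot D/k+s}\,k^{s-2}[k]^{s-2}\,\sN_{\delta/k}(q^k).
\end{equation}
For maximal tangency with all parts free this is $\Omega_d(q)$ of \cite{BBvG1,BBvG2}.

\subsection{The correspondences}

\subsubsection{Log-open}

\begin{thm}\label{thm:open}
Let $(Y,D)$ be of toric type with $l\in\{2,3\}$, and let all $e_j$ be positive.
\begin{enumerate}
\item Let $\delta$ have arbitrary partitions $\nu^j$ with all parts fixed for $j<l$, and one free part along $D_l$. Then
\[
\sO_{d,\nu}=(-1)^{\ell(\nu^1)-1}\,[1]^{s-2}\,\frac{(-1)^{e_l-1}}{[e_l]}\prod_{j<l}\prod_{c\in\nu^j}\frac{(-1)^{r_jc-1}}{r_jc}\ \sN_\delta .
\]
\item If $l=2$, or if $l=3$ and one of $D_1,D_2$ is nef, then
\begin{equation}\label{eq:logopen}
\sO_d=[1]^{l-2}\,\frac{(-1)^{e_l-1}}{[e_l]}\prod_{j<l}\frac{(-1)^{r_je_j-1}}{r_je_j}\ \sN_d^{\log}.
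\end{equation}
\end{enumerate}
\end{thm}

Equation \eqref{eq:logopen} is the formula of \cite{BBvG2}. The only other nef pairs of toric type are toric quotients of $\PP^1\times\PP^1$. We prove \eqref{eq:logopen} for them in Section~\ref{sec:four}.

\subsubsection{BPS integrality}

\begin{thm}\label{thm:bps}
For every orbi-pair and every contact datum, $\Omega_\delta(q)\in\Z[q+q^{-1}]$.
\end{thm}

\subsubsection{Log-local}

\begin{thm}\label{thm:loc}
For every nef orbi-pair and every class with all $e_j>0$,
\[
N_d^{\rm loc}=\prod_{j=1}^l\frac{(-1)^{e_j-1}}{e_j}\ N^{\log}_{0,d}.
\]
\end{thm}

For smooth $Y$ this is due to \cite{BBvG1}, following \cite{vGGR}. It is remarked in \cite{BBvG2} that the degeneration argument for $l=2$ extends to orbifolds. Our proof is different and covers all $l$.

\subsection{The techniques}

Section~\ref{sec:log} expresses $\sN_\delta$ through refined tropical curves and quantum scattering, following \cite{GPS,FS,B1,B2}. In Section~\ref{sec:open} we collapse the chain of vertices in \eqref{eq:Z} to a product of quantum dilogarithms acting on a single Fock space. Putting this product in normal order is exactly the scattering process of a toric model of $(Y,D)$. The quantum torus symmetry of the vertex that we use is known in several forms \cite{ADKMV,NT,DP}. It is valid on a half-plane of charges, and nefness of $D_l$ keeps all our charges in that half-plane. For integrality we count poles at roots of unity one tropical curve at a time, in the spirit of Konishi's work on toric threefolds \cite{K}.

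\section{Log GW invariants}\label{sec:log}

\subsection{Tropical curves}

A \emph{tropical curve} will be a trivalent tree with labelled ends, mapped to $\R^2$, whose oriented edges carry non-zero integer tangent vectors summing to zero at each vertex. If $m,m'$ are two of the vectors at a vertex $V$, put $m_V=|m\wedge m'|$. The \emph{weight} of the curve is $\prod_V[m_V]$, and curves of weight zero are discarded. The \emph{moment} of an edge with vector $m$ is $x\wedge m$, for any $x$ on the edge. The outgoing moments at a vertex sum to zero.

Let $\Delta$ be a list of end vectors, $s_0$ of them free and the rest fixed. Let $T(\Delta)$ be the total weight of the curves which pass through $s_0-1$ general points and have their fixed ends on prescribed general lines. Each such curve is determined by its combinatorial type and depends linearly on the constraints. Each component of the complement of its marked points has exactly one free end.

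Bousseau's correspondence theorem \cite[\S2]{B1} says that $[1]^{s-2}\sN_\delta=T(\Delta)$ for a toric pair, where $\Delta$ lists the contact vectors. In particular $T(\Delta)$ does not depend on the constraints. When $s_0=1$ it also does not depend on which end is free, because the moments of the ends sum to zero.

Now let $(Y,D)$ be any orbi-pair. Toric blow-ups at the nodes do not change the invariants \cite{AW}. After such blow-ups, $Y$ has a \emph{toric model} \cite[Proposition~1.3]{GHK}: it is the blow-up of a smooth toric surface $\overline Y$ at smooth points $y_1,\dots,y_n$ of the boundary, which we may take distinct by deformation invariance. Let $w_i$ be the primitive vector of the divisor containing $y_i$, and $E_i$ the exceptional curve. A contact datum is equivalent to the integers $a_i=d\cdot E_i$ and the contact vectors $u_1,\dots,u_s$, subject to $\sum a_iw_i+\sum u_j=0$.

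For partitions $\lambda=(\lambda^i\vdash a_i)_i$, let $\Delta(\lambda)$ consist of the $u_j$, free or fixed as in $\delta$, and a fixed end $kw_i$ for each $k\in\lambda^i$.

\begin{prop}\label{prop:trop}
The series $F_\delta=[1]^{s-2}\sN_\delta$ is given by
\begin{equation}\label{eq:trop}
F_\delta=\sum_\lambda\frac{T(\Delta(\lambda))}{|\Aut\lambda|}\prod_i\prod_{k\in\lambda^i}\frac{(-1)^{k-1}}{k[k]}.
\end{equation}
\end{prop}

Versions of this formula are \cite[Proposition~11]{B2}, \cite[Proposition~4.2]{BBvG1} and \cite[\S4]{KSU}. We include the argument needed for arbitrary contact data.

\begin{proof}
We may assume that the divisors containing the $y_i$ are equal or disjoint. Degenerate $\overline Y$ to their normal cone and blow up the sections defined by the $y_i$, as in \cite[\S5.3]{GPS}. The tropicalisation of the special fibre is $\R^2$. It has a vertex at $0$ for $\overline Y$, and a vertex at each $w_i$ for a blown-up ruled surface. Tropical maps are balanced, except that at $w_i$ the sum of the vectors may be a multiple of $w_i$. Take the constraints to be constant in the family. Then interior markings map to $0$, and fixed ends have moment zero.

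We use the degeneration formula of \cite{ACGS,R} in the following form. The invariant is a weighted sum over rigid tropical maps $\gamma$. After subdividing so that $\gamma$ lies in the $1$-skeleton, each vertex $V$ gives a space $M_V$ of stable log maps to a Looijenga pair, with an evaluation map to $\PP^1$ for each edge at $V$. The term of $\gamma$ is the integral, over a log modification of $\prod_VM_V$, of the insertions and of one logarithmic diagonal for each bounded edge. The logarithmic diagonal is the strict transform of the diagonal in a toric blow-up of $\PP^1\times\PP^1$. The class $\lambda_g$ vanishes unless $\gamma$ is a tree, and then splits over the vertices. So a vertex with no interior marking carries a cycle of dimension $\operatorname{val}(V)-1$.

Suppose that $\gamma$ contributes, and let $\gamma'$ be a connected component of the subgraph spanned by the vertices away from $0$. Say $\gamma'$ has $t$ free ends and is joined to the rest by $e$ edges. Imposing its internal diagonals and its fixed contact conditions leaves a cycle of dimension $e+t-1$. The remaining conditions involve this cycle only through its evaluation to a space of dimension $e$. The projection formula therefore forces $t\le1$.

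The $e$ joining edges and the fixed ends have moment zero, and moments sum to zero at every vertex of $\gamma'$, including those at $w_i$. As $\gamma'$ is a tree and $t\le1$, all its moments vanish. Thus all the edges at a vertex $V$ of $\gamma'$ are radial, and the curves in $M_V$ lie in fibres of a ruling. All evaluation maps of $M_V$ then agree, and they are constant if $V$ is unbalanced. By dimension, $V$ is either balanced and bivalent, or univalent. In the first case it is a trivial cylinder and can be erased. In the second it is a cover of the strict transform of the fibre through some $y_i$; a cover of $E_i$ would force $s=1$.

So $\gamma$ is a star with one vertex at $0$, glued to these covers at smooth points of the double curves. As computed in \cite[\S5]{B2}, a $k$-fold cover contributes $(-1)^{k-1}/(2k\sin(k\hbar/2))$. Its edge contributes a factor $k$ and fixes a contact point on $\overline Y$. That factor is part of our normalisation of fixed contacts, so the toric correspondence gives \eqref{eq:trop}.
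\end{proof}

\subsection{Moving a point to the boundary}

\begin{lem}\label{lem:trade}
Suppose $\Delta$ has at least two free ends, one of which is $u$. Suppose there is a linear form $h$ with $h(u)<0$ and $h\ge0$ on all other ends. Then $T(\Delta)$ is unchanged if $u$ is declared fixed.
\end{lem}

\begin{proof}
Put one of the points at $p=p_0+Ru$ and keep the other constraints still. For $R\gg0$, every curve with the end $u$ on the line $p_0+\R u$ that satisfies the other constraints passes through $p$. It remains to show that for $R\gg0$ the point $p$ cannot lie on another edge.

Otherwise a single combinatorial type with this property occurs for arbitrarily large $R$. Rescale by $1/R$ and pass to the limit. We get a curve of that type, possibly with edges of length zero, in which $p=u$, the other points are at $0$, and the fixed ends have moment zero. Let $\gamma$ be the path from the end $u$ to $p$.

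Each vector along $\gamma$ is a sum of ends other than $u$, so $h$ is non-decreasing along $\gamma$. Hence $h<0$ on $\gamma$, and $\gamma$ contains no other marked point. The component containing $u$ has no other free end, so each branch leaving $\gamma$ in that component terminates in fixed ends and in points at $0$. These branches have moment zero. Therefore all edges of $\gamma$ have the same moment $M$.

Along an edge, the function $(x\wedge u)/h(x)$ has derivative $-Mh(u)/h(x)^2$. It tends to $0$ at infinity on the end $u$ and vanishes at $p$. So $M=0$ and $\gamma\subset\R_{>0}u$, and every vector of $\gamma$ is parallel to $u$. Since $\gamma$ contains a vertex, the curve has weight zero, a contradiction.
\end{proof}

\subsection{Scattering}

Consider the quantum torus $z^mz^{m'}=q^{(m'\wedge m)/2}z^{m+m'}$ over a ring of power series in some central variables. A \emph{wall} is a line $x+\R m$ or a ray $x-\R_{\geq0}m$, carrying a series in $z^m$ that is $1$ modulo the variables. Its end in the direction $-m$ is \emph{outgoing}. A diagram of walls is consistent at a point if the path-ordered product around it is $1$. Signs are fixed by the basic example: for $\epsilon^2=\epsilon'^2=0$ and $m'\wedge m>0$,
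\begin{equation}\label{eq:basic}
(1+\epsilon z^m)(1+\epsilon'z^{m'})=(1+\epsilon'z^{m'})\big(1+\epsilon\epsilon'[m'\wedge m]z^{m+m'}\big)(1+\epsilon z^m).
\end{equation}

Start with finitely many lines $L_i$ carrying $\exp(\sum_{k>0}p_{i,k}z^{km_i})$. As in \cite{G}, allow also rays from general points $x_\alpha$ carrying $1+\epsilon_\alpha z^{m_\alpha}$, where $\epsilon_\alpha^2=0$. By the Kontsevich--Soibelman lemma \cite[Theorem~1.4]{GPS}, there is a unique way, up to equivalence, to add rays not starting at the $x_\alpha$ so that the diagram is consistent away from the $x_\alpha$. This \emph{completion} is built order by order, each error term being cancelled by a ray with function $1\pm$ that term. Let $H$ be the sum of the logarithms of the functions on all its outgoing ends.

A \emph{disk} is a tropical curve with one free end, some fixed ends, and, for each $\alpha$, a bounded leg with vector $m_\alpha$ ending at $x_\alpha$.

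\begin{lem}\label{lem:scat}
The value at $p=\epsilon=0$ of $\prod_i\prod_{k\in\lambda^i}\partial_{p_{i,k}}\prod_\alpha\partial_{\epsilon_\alpha}H$ is a multiple of a monomial $z^m$. Its coefficient is the total weight of the disks having, for each $k\in\lambda^i$, a fixed end $km_i$ on a general line close enough to $L_i$.
\end{lem}

\begin{proof}
This is the perturbation argument of \cite[Theorem~2.4]{GPS} and \cite{FS}. Replace $p_{i,k}$ by a sum of square-zero variables, one for each part $k$ of $\lambda^i$. Then $L_i$ splits into parallel lines, which we displace generically. By \eqref{eq:basic}, the completion is obtained by repeatedly letting two walls with no common variable emit a ray where they cross. So its walls correspond to disks, with their weights.

Scale the displacement to zero. The walls converge to a consistent diagram. No added ray in the limit starts at $x_\alpha$, since one of its two parents does not involve $\epsilon_\alpha$ and so misses the general point $x_\alpha$. By uniqueness the limit is the completion of the original diagram.
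\end{proof}

\section{Open GW invariants}\label{sec:open}

\subsection{The toric model}

Take a fan as in Section~\ref{sec:defopen}, with any $l$. Put $\rho_{-1}=v_{l-1}/r_2$ and $\rho_{n+1}=v_1/r_1$, so that $\rho_{k-1}+f_k\rho_k+\rho_{k+1}=0$ for $0\le k\le n$. Define
\[
w_0=-\rho_{-1},\qquad w_k=\rho_k-\rho_{k-1}\quad(1\le k\le n),\qquad w_{n+1}=\rho_{n+1}.
\]
For $0\le k\le n$ we then have
\begin{equation}\label{eq:w}
\rho_k\wedge w_k=\rho_k\wedge w_{k+1}=1,\qquad w_k-w_{k+1}=(D_l\cdot C_k)\,\rho_k .
\end{equation}
So $w_k$ and $w_{k+1}$ are both less than a half-turn ahead of $\rho_k$, and $w_k\wedge w_{k+1}=D_l\cdot C_k\geq0$. It follows that the directions
\begin{equation}\label{eq:order}
-v_{l-1}\le w_1\le\dots\le w_n\le v_1<\dots<v_{l-1}
\end{equation}
occur in this anticlockwise order in the closed half-plane $\{m\wedge v_{l-1}\ge0\}$.

\begin{lem}\label{lem:model}
The pair $(Y,D)$ is an orbi-pair. Up to deformation and toric modification, it is obtained from the toric surface with rays $\rho_0,w_1,\dots,w_n,v_1,\dots,v_{l-1}$ by blowing up a point on the divisor of $w_i$ for each $1\le i\le n$. The divisors $D_l$ and $D_j$ correspond to $\rho_0$ and $v_j$, and $a_i=d\cdot(C_i+\dots+C_n)$.
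\end{lem}

\begin{proof}
The members of $|C_0+\dots+C_n|$ that give an orbi-pair form an open set, over which the family of pairs is log smooth. So it suffices to find one member with the stated properties. For $n=0$ take $C_0$.

Let $n\geq1$. By \eqref{eq:order}, $w_n$ lies in the cone spanned by $\rho_n$ and $v_1$. Let $Y^+\to Y$ add this ray, if it is not $v_1$. Since $\rho_n=\rho_{n-1}+w_n$, the curve $C_n\subset Y^+$ contracts to a smooth fixed point $y$ of a toric surface $Y'$. The fan of $Y'$ satisfies our hypotheses for the chain $\rho_0,\dots,\rho_{n-1}$, with the same $w_0,\dots,w_n$. By induction, a general $D'\in|C_0+\dots+C_{n-1}|$ gives an orbi-pair on $Y'$. A nef toric divisor is base point free at a smooth fixed point, so $y\notin D'$. Thus $Y^+$ is the blow-up of this pair at a smooth point of its boundary, lying on the divisor of $w_n$, and $D'$ pulls back to a member of $|C_0+\dots+C_n|$.

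If the ray $w_n$ was added, contract its divisor. The contraction is crepant, so it produces a log canonical point with two boundary branches. Such a point is locally toric \cite[Theorem~4.15]{KM}, and the contracted divisor is toric because it has log discrepancy zero. Finally $a_n=d\cdot C_n$, and the image of $d$ on $Y'$ has degree $d\cdot(C_{n-1}+C_n)$ on $C_{n-1}$. The formula for $a_i$ follows by induction.
\end{proof}

\subsection{The vertex on Fock space}

Let $\Lambda$ be the space of symmetric functions, with vacuum $|0\rangle=1$ and orthonormal basis $\mathsf s_\alpha$, and let $K\mathsf s_\alpha=q^{\kappa(\alpha)/2}\mathsf s_\alpha$. For non-zero $(a,b)\in\Z\times\mathbb Q$, write $\cE(a,b)$ for the operator $\cE_{-a}(b\log q)$ of \cite[\S2]{OP}. It raises degree by $a$. For $a>0$ we have $\cE(a,0)=x_a$ and $\cE(-a,0)=a\,\partial_{x_a}$. Moreover
\begin{gather}
[\cE(a,b),\cE(a',b')]=[a'b-ab']\,\cE(a+a',b+b'),\label{eq:comm}\\
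K^f\cE(a,b)K^{-f}=\cE(a,b+fa),\qquad \cE(0,b)|0\rangle=[b]^{-1}|0\rangle,\notag
\end{gather}
except that the commutator is a scalar when $(a',b')=-(a,b)$. The $W_{\alpha\beta}$ are the matrix elements of
\[
W=KA_+A_-K,\qquad A_\pm=\exp\sum_{k>0}\frac{(-1)^{k-1}}{k[k]}\cE(\pm k,0).
\]
The next lemma is a form of the shift symmetry of \cite{NT}.

\begin{lem}\label{lem:ward}
For integers with $a+b>0$ we have $W\cE(a,b)=\cE(-b,a)W$. If $a+b=0$, the same holds after adding a scalar to $\cE(-b,a)$.
\end{lem}

\begin{proof}
Let $c=a+b>0$. We have
\[
\exp\sum_{k>0}\frac{(-1)^{k-1}[kc]}{k[k]}t^k=\prod_{j=1}^{c}\big(1+q^{j-(c+1)/2}t\big)=\sum_{j=0}^cB_jt^j,\qquad B_j=B_{c-j}.
\]
By \eqref{eq:comm}, both $A_-\cE(a,c)A_-^{-1}$ and $A_+^{-1}\cE(a-c,c)A_+$ equal $\sum_jB_j\,\cE(a-j,c)$. Hence $A_+A_-\cE(a,c)=\cE(-b,c)A_+A_-$, and the two factors $K$ give the claim. If $c=0$, then $\cE(a,0)$ commutes with the exponents of $A_\pm$ up to scalars.
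\end{proof}

\subsection{Proof of Theorem~\ref{thm:open}}

\emph{Step 1: collapsing the chain.}
Set $x_j=0$ unless $r_1\mid j$, and $x'_j=0$ unless $r_2\mid j$. Put $\widetilde Q_k=(-1)^{f_k}Q_k$ and $G_k=K^{f_k}\widetilde Q_k^{\deg}$. By the Cauchy identity,
\[
Z=\langle0|\,e^{-\sum_jx'_j\cE(-j,0)/j}\ G_0WG_1\cdots WG_n\ e^{\sum_jx_j\cE(j,0)/j}\,|0\rangle,
\]
where $x_j,x_j'$ are now scalar parameters. For non-zero $m\in\Z^2$ define
\[
P^k_m=\cE(\rho_k\wedge m,\rho_{k+1}\wedge m),\qquad P_m=\cE(\rho_0\wedge m,-\rho_{-1}\wedge m).
\]
Conjugation by $K^{f_k}$ turns $P_m^k$ into $\cE(\rho_k\wedge m,-\rho_{k-1}\wedge m)$. For $k\geq1$ these two arguments sum to $w_k\wedge m$. So Lemma~\ref{lem:ward} gives
\begin{equation}\label{eq:pass}
G_0P^0_m=\widetilde Q_0^{\rho_0\wedge m}P_mG_0,\qquad
WG_kP^k_m=\widetilde Q_k^{\rho_k\wedge m}P^{k-1}_mWG_k\quad\text{if }w_k\wedge m\ge0,
\end{equation}
with a scalar added to $P_m^{k-1}$ if $w_k\wedge m=0$. We also have $\cE(r_1c,0)=P^n_{cv_1}$, $\cE(-r_2c,0)=P_{cv_{l-1}}$, and
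\[
WG_k|0\rangle=KA_+|0\rangle=\exp\Big(\sum_{j>0}\frac{(-1)^{j-1}}{j[j]}P^{k-1}_{jw_k}\Big)|0\rangle .
\]

Move $WG_n,\dots,WG_1,G_0$ in turn to the right until they reach the vacuum. The operator $WG_k$ only has to pass multiples of $v_1$ and of the $w_i$ with $i>k$. By \eqref{eq:order}, \eqref{eq:pass} applies to all of them. We obtain $Z=e^S\langle0|\mathsf g|0\rangle$, with
\begin{equation}\label{eq:g}
\mathsf g=\exp\Big(-\sum_c\frac{x'_{r_2c}}{r_2c}P_{cv_{l-1}}\Big)\exp\Big(\sum_c\frac{x_{r_1c}\tau^c}{r_1c}P_{cv_1}\Big)\,\Psi_n\cdots\Psi_1,
\end{equation}
\[
\Psi_i=\exp\sum_{j>0}\frac{(-1)^{j-1}t_i^j}{j[j]}P_{jw_i},\qquad t_i=\prod_{k<i}\widetilde Q_k^{\rho_k\wedge w_i},\qquad\tau=\prod_{k=0}^n\widetilde Q_k^{\rho_k\wedge v_1}.
\]
Each $t_i$ is $\widetilde Q_{i-1}$ times a Laurent monomial in earlier variables. So the $t_i$ are multiplicatively independent, and the calculation is valid in iterated Laurent series in the $Q_k$.

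The series $S$ collects the scalars in \eqref{eq:pass}. Its terms are either independent of $x,x'$, or multiples of $x_{r_1c}\prod_{i\ge k}Q_i^{c\rho_i\wedge v_1}$ with $w_k\wedge v_1=0$. By \eqref{eq:w}, the class of the latter monomial has degree $c(w_k-w_{n+1})\wedge v_1=0$ on $D_l$. As $e_1,e_l>0$, $S$ does not contribute to $\sO_{d,\nu}$.

\emph{Step 2: normal ordering.}
By \eqref{eq:comm}, $[P_m,P_{m'}]=[m'\wedge m]P_{m+m'}$, up to a scalar when $m+m'=0$. These are the commutation relations of the $z^m$. Regard the factors of \eqref{eq:g} as lines through the origin. By \eqref{eq:order}, their directions lie in a half-plane and decrease from left to right. Consistency of the completion says that their product equals the product of the outgoing functions, arranged by increasing $m$. Therefore
\[
\mathsf g=e^{S'}\mathsf g_+\mathsf g_0\mathsf g_-,
\]
where $\mathsf g_\pm$ involves only those $P_m$ with $\pm\rho_0\wedge m>0$, the scalar $S'$ involves only monomials of total charge $m=0$, and $\log\mathsf g_0=\sum_{e>0}H_eP_{-e\rho_0}$ is the outgoing wall along $\rho_0$. Since $\langle0|\mathsf g_+=\langle0|$ and $\mathsf g_-|0\rangle=|0\rangle$, and since $P_{-e\rho_0}=\cE(0,e)$, we get
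\begin{equation}\label{eq:logZ}
\log Z=S+S'+\sum_{e>0}\frac{H_e}{[e]}.
\end{equation}

\emph{Step 3: matching classes.}
Put $b_{n+1}=0$ and $M_k=b_k\rho_{k+1}-b_{k+1}\rho_k$. Then $M_n=e_1v_1$ and $M_{k-1}-M_k=(d\cdot C_k)\rho_k$. Summing by parts, with $a_i$ as in Lemma~\ref{lem:model},
\[
b_k=\rho_k\wedge M_k=\rho_k\wedge\Big(e_1v_1+\sum_{i>k}a_iw_i\Big).
\]
That is, $\prod_k\widetilde Q_k^{b_k}=\tau^{e_1}\prod_it_i^{a_i}$. The total charge of the monomial defining $\sO_{d,\nu}$ is $\sum a_iw_i+\sum_{j<l}e_jv_j=-e_l\rho_0$, so only $H_{e_l}$ contributes in \eqref{eq:logZ}. Lemma~\ref{lem:scat} identifies its coefficient with the right side of \eqref{eq:trop}, times the coefficients of $x$ and $x'$ in \eqref{eq:g}. Finally,
\[
e_l=\sum_kb_k(D_l\cdot C_k)=\sum_kf_kb_k+2\sum_kb_k-b_0-b_n
\]
determines the sign $(-1)^{\sum f_kb_k}$. Writing $\ell'$ for the number of holes on the second brane, we find
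\[
\sO_{d,\nu}=(-1)^{e_l+b_0+b_n+\ell'}\,\frac{F_\delta}{[e_l]}\prod_{j<l}\prod_{c\in\nu^j}\frac1{r_jc}.
\]
This is part (1).

\emph{Step 4: interior points.}
Take maximal tangency with all contacts free, and consider a term of \eqref{eq:trop}. By \eqref{eq:order}, Lemma~\ref{lem:trade} applies to $u=e_l\rho_0$ with $h(m)=m\wedge v_{l-1}$. If $l=3$ and $D_2$ is nef, then $\rho_0\wedge v_1\ge0$, hence $\rho_0\wedge w_i\geq0$ for all $i$. The lemma then applies again, to $u=e_2v_2$ with $h(m)=\rho_0\wedge m$. In both cases a single free end remains, and we may take it to be $e_l\rho_0$. So $\sN_d^{\log}=\sN_\delta$, with $\delta$ as in part (1). If $D_1$ is nef instead, reflect the fan to get the same equality. Part (2) follows. \qed

\subsection{Four components}\label{sec:four}

Suppose $(Y,D)$ is nef and of toric type with $l\ge4$. The condition $D_2^2\ge0$ reads $v_1\wedge v_3\le0$. By \eqref{eq:order} it forces $l=4$, $v_3=-v_1$ and $w_1=\dots=w_n=v_1$. Nefness of $D_1$ and $D_3$ then reads $(\rho_0+nv_1)\wedge v_2\le0\le\rho_0\wedge v_2$, so $n=0$ and $\rho_0=-v_2$.

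Put $r=v_1\wedge v_2$, $j=re_1$ and $c=e_2$. A linear change of coordinates identifies the tropical problem with that of bidegree $(1,1)$ on $\PP^1\times\PP^1$. So there is one curve, and $[1]^2\sN_d^{\log}=[jc]^2$.

As in \cite{BBvG1} for $r=1$, the open geometry is $\mathbb C^3$ with three branes. Take the vertex formula of \cite[\S2.3.3]{BBvG2} with framings $(-1,0,-1)$. Holes of winding $j$ on the first two legs insert $-\cE(0,j)/j$ and $-\cE(0,-j)/j$ on the third leg. The connected amplitude with windings $(j,j,c)$ is thus
\[
\frac1{j^2c}\,\langle0|\,\big[[\cE(-c,0),\cE(0,j)],\cE(0,-j)\big]\,e^{-\sum_k\cE(k,0)/(k[k])}\,|0\rangle=\frac{[jc]^2}{j^2c\,[c]}.
\]
This is \eqref{eq:logopen} with $(r_1,r_2,r_3)$ taken to be $(r,1,r)$.

\begin{example}\label{ex:sharp}
Nefness of $D_l$ must be imposed on the toric surface itself, and not only on a deformation. Let $Y$ be $\PP^2$ blown up at three points of a conic, with $D_2$ the strict transform of the conic and $D_1$ a line. Both are nef. The pair $(Y,D_1)$ deforms to the toric surface with chain $(1,0),(3,1),(2,1),(1,1),(0,1)$ and $v_1=(-1,-1)$, on which $D_2\cdot C_0=-1$. Let $d$ be the class of conics through the three points. Two conics through four general points are tangent to a line, so $N^{\log}_{0,d}=2$. But $d=2C_4+C_3-C_1$ has a negative coefficient, so $\sO_d=0$.
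\end{example}

\section{Local GW invariants}

We prove Theorem~\ref{thm:loc} by showing that both sides count the same maps. For smooth $Y$, the enumerative meaning of the log side is due to Mandel \cite{M}. Both sides are deformation invariant, so we take the points $y_i$ of a toric model very general. Then no non-zero class restricts trivially to the boundary, so $Y\setminus D$ contains no complete curve. Fix very general points $p_1,\dots,p_{l-1}$.

\begin{lem}\label{lem:irr}
Let $\varphi\colon C\to Y$ be a genus zero stable map of class $d$ through the $p_i$, with each $\varphi^{-1}(D_j)$ connected. Then $\varphi$ avoids the nodes of $D$ and has only one non-contracted component, whose log normal sheaf is $\cO(l-2)$.
\end{lem}

\begin{proof}
Consider rational curves whose normalisation meets $D$ in $e\geq 1$ points. Their log normal sheaf $\mathcal N$ has degree $e-2$. At a general member of a family of such curves, the tangent space of the family injects into $H^0(\mathcal N/\text{torsion})$. So they pass through at most $e-1$ general points. If equality holds and $e\geq2$, then $\mathcal N=\cO(e-2)$ and all its sections come from the family. In that case each contact point which is not a node moves with the general points.

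Form a bipartite graph. Its vertices are the connected components of $\varphi^{-1}(D)$, of which there are at most $l$, and the non-contracted components $\Gamma$ of $C$ not mapping into $D$. Its edges are the $e_\Gamma\geq1$ points of $\Gamma\cap\varphi^{-1}(D)$. Since $C$ has genus zero this graph is a forest, so $\sum_\Gamma(e_\Gamma-1)\le l-1$. The $l-1$ points force equality. Hence the graph is connected and the $\varphi^{-1}(D_j)$ are disjoint. So $\varphi$ avoids the nodes and contracts each $\varphi^{-1}(D_j)$.

Each $\Gamma$ passes through its own $e_\Gamma-1$ points. If $e_\Gamma\ge2$, its contact points move independently of the other components, so none of them is shared. By connectedness there is only one $\Gamma$. Its image also has $l$ contact points, so $\Gamma$ is either birational onto the image or, for $l=2$, a cyclic cover branched at those points. In both cases $\mathcal N=\cO(l-2)$.
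\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Add untwisted markings $x_1,\dots,x_l$ on the local side. Let $\sigma_j$ be the tautological section of $L_j=\varphi^*\cO(D_j)$. Since $R\pi_*\omega_\pi(x_j)=0$, there is a unique relative connection $\nabla_j\colon L_j\to L_j\otimes\omega_\pi(x_j)$. So $\nabla_j\sigma_j$ is a section of $\mathcal V_j=\pi_*(L_j\otimes\omega_\pi(x_j))$. Nefness and duality give an exact sequence of vector bundles
\[
0\to(R^1\pi_*L_j^{-1})^\vee\to\mathcal V_j\to\ev_{x_j}^*\cO(D_j)\to0 .
\]
By the divisor axiom,
\begin{equation}\label{eq:euler}
\int\prod_jc_{\rm top}(\mathcal V_j)\prod_i\ev_i^*[\mathrm{pt}]=N_d^{\rm loc}\prod_j(-1)^{e_j-1}e_j .
\end{equation}

Take a map through the $p_i$, and a connected component $B$ of $\varphi^{-1}(D_j)$. Its local intersection number is $\deg L_j|_B$ plus the vanishing orders of $\sigma_j$ on the branches leaving $B$. This number is positive by nefness. Suppose that $\nabla_j\sigma_j=0$ and $x_j\notin B$. The vanishing orders are then minus the residues of $\nabla_j$, and the residues at the two branches of a node are opposite. The residue theorem makes the number zero, a contradiction. So $\varphi^{-1}(D_j)$ is connected and contains $x_j$. The same holds for a stable log map, where the local intersection number is the total contact order of the markings on $B$.

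Lemma~\ref{lem:irr} thus applies both to the zeros of $(\nabla_j\sigma_j)_j$ and to stable log maps. The markings have distinct images, so stability excludes contracted components and $C=\PP^1$. Near such a map, $\nabla_j$ is induced by the fibrewise trivial bundle $L_j(-e_jx_j)$. The zero scheme of $\nabla_j\sigma_j$ is therefore the scheme where $\varphi^*D_j=e_jx_j$. Hence the two moduli problems agree once the point conditions are imposed. Their tangent space is $H^0(\mathcal N(-\sum p_i))=H^0(\cO(-1))=0$. Both consist of reduced points and have virtual dimension zero, so \eqref{eq:euler} equals $N^{\log}_{0,d}$.
\end{proof}

\section{BPS invariants}

Fix any orbi-pair and a toric model. We first control the coefficients of $\Omega_\delta$, and then its poles.

\begin{lem}\label{lem:coeff}
The expansion of $F_\delta$ at $q=0$ lies in $\Z(\!(q^{1/2})\!)$.
\end{lem}

\begin{proof}
In \eqref{eq:trop}, place the ends $kw_i$ close to a general line $L_i$. Cutting a curve at its marked points gives one disk for each free end. Record which disks meet at each point, which disk carries each fixed $u_j$, and how each $a_i$ is divided among the disks. These finitely many data determine the vectors at the marked points, by balancing. Conversely, any disks with these data glue to a unique curve.

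By Lemma~\ref{lem:scat}, $F_\delta$ is thus a finite sum of products of coefficients of monomials $t^{a'}\prod_\alpha\epsilon_\alpha$ in series $\log\mathsf f$. Here $\mathsf f$ is the product of the commuting functions that are outgoing in one direction, in the completion of a diagram with initial functions $1+\epsilon_\alpha z^{m_\alpha}$ and
\[
\exp\sum_{k>0}\frac{(-1)^{k-1}t_i^kz^{kw_i}}{k[k]}=\prod_{j\ge0}\big(1+q^{j+1/2}t_iz^{w_i}\big)^{-1}.
\]
The index $\alpha$ runs over the marked points and the fixed $u_j$ of the disk. There is at least one $\alpha$, because $s\ge2$.

The initial functions have coefficients in $\Z(\!(q^{1/2})\!)$. The completion uses only products and inverses of series with constant term $1$, so the same holds for $\mathsf f$. The required coefficient occurs in $\partial_{\epsilon_\alpha}\log\mathsf f=\mathsf f^{-1}\partial_{\epsilon_\alpha}\mathsf f$ at $\epsilon_\alpha=0$, and is therefore integral.
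\end{proof}

Set $\mathcal G_\delta=(-1)^{d\cdot D}F_\delta/\prod_j\prod_{c\in\nu^j}[c]$, so that \eqref{eq:Omega} becomes
\begin{equation}\label{eq:mob}
\Omega_\delta=(-1)^s[1]^2\sum_{k\mid\delta}\mu(k)\,k^{s-2}\,\mathcal G_{\delta/k}(q^k).
\end{equation}

\begin{lem}\label{lem:poles}
The function $\mathcal G_\delta$ is rational in $q$ and invariant under $q\mapsto q^{-1}$. Its poles in $\mathbb C^*$ are roots of unity. There are numbers $A_\delta$ such that, for every $N\geq 1$ and every primitive $N$-th root of unity $\zeta$,
\[
\mathcal G_\delta(\zeta e^h)=N^{s-4}A_{\delta/N}\,h^{-2}+O(1),
\]
where $A_{\delta/N}=0$ if $N\nmid\delta$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a curve counted in \eqref{eq:trop}. It has $E=s+\ell(\lambda)$ ends and $E-2$ vertices. Let $k_1,\dots,k_E$ be the lattice lengths of its ends, and $\sigma$ their sum. Then
\[
\mathcal G_\delta=\sum_\lambda\frac{(-1)^{\ell(\lambda)}}{|\Aut\lambda|\prod_i\prod_{k\in\lambda^i}k}\sum_\Gamma G_\Gamma,\qquad
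G_\Gamma=(-1)^\sigma\frac{\prod_V[m_V]}{\prod_{i=1}^E[k_i]}.
\]
By Pick's theorem, $m_V$ has the parity of the sum of the lattice lengths of the three edges at $V$. So $\sum_Vm_V\equiv\sigma\pmod 2$, and $G_\Gamma$ is a function of $q$. It has an even number of brackets, so it is invariant under $q\mapsto q^{-1}$.

Suppose that $t>0$ of the $k_i$ are not divisible by $N$. Balancing gives $t\ge2$, and the subtree spanned by these ends has $t-2$ trivalent vertices. Each of the other $E-t$ vertices of $\Gamma$ has an edge beyond which all ends are divisible by $N$. At such a vertex $N\mid m_V$. The numerator of $G_\Gamma$ thus vanishes at $\zeta$ to order at least $E-t$, which is the order of the denominator. So $G_\Gamma$ is regular at $\zeta$.

Otherwise $N\mid\delta$, and $\Gamma$ is obtained from a curve $\Gamma'$ for $\delta/N$ by multiplying all vectors by $N$. Write $q^{1/2}=\eta e^{h/2}$ and $\varepsilon=\eta^N$. Then $\varepsilon=\pm1$, with $\varepsilon=-1$ for even $N$, and $[Nk]=2\varepsilon^k\sinh(Nkh/2)$. Using primes for the data of $\Gamma'$, the signs in $G_\Gamma$ multiply to
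\[
(-1)^{N\sigma'}\varepsilon^{N\sum m'_V-\sigma'}=(-1)^{N\sigma'}\varepsilon^{(N-1)\sigma'}=(-1)^{\sigma'}.
\]
Hence $G_\Gamma(\zeta e^h)$ is an even function of $h$, and
\[
G_\Gamma(\zeta e^h)=N^{E-4}\,(-1)^{\sigma'}\frac{\prod_Vm'_V}{\prod_ik'_i}\,h^{-2}+O(1).
\]
The coefficient of $\Gamma$ in $\mathcal G_\delta$ is $N^{-\ell(\lambda)}$ times that of $\Gamma'$ in $\mathcal G_{\delta/N}$, and $E-4-\ell(\lambda)=s-4$. Summing over $\Gamma'$ proves the lemma, with $A_\delta$ defined by the case $N=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bps}]
Let $\zeta$ have order $N>1$, and put $N_k=\operatorname{lcm}(N,k)$. Then $\zeta^k$ has order $N_k/k$. By Lemma~\ref{lem:poles}, the polar part at $q=\zeta e^h$ of the sum in \eqref{eq:mob} is
\[
h^{-2}\sum_{k\ge1}\mu(k)\,N_k^{s-4}A_{\delta/N_k}.
\]
Choose a prime $p\mid N$. For $k$ prime to $p$ we have $N_{pk}=N_k$ and $\mu(pk)=-\mu(k)$, so the terms cancel in pairs. The pole at $q=1$ is cancelled by $[1]^2$. Thus $\Omega_\delta$ is a Laurent polynomial in $q$, invariant under $q\mapsto q^{-1}$. Its coefficients are integers by Lemma~\ref{lem:coeff}, since $s\geq2$ and $1/[c]\in\Z(\!(q^{1/2})\!)$.
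\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACGS} D.~Abramovich, Q.~Chen, M.~Gross, B.~Siebert, Decomposition of degenerate Gromov--Witten invariants, \emph{Compos. Math.} 156 (2020).
\bibitem{AW} D.~Abramovich, J.~Wise, Birational invariance in logarithmic Gromov--Witten theory, \emph{Compos. Math.} 154 (2018).
\bibitem{ADKMV} M.~Aganagic, R.~Dijkgraaf, A.~Klemm, M.~Mari\~no, C.~Vafa, Topological strings and integrable hierarchies, \emph{Comm. Math. Phys.} 261 (2006).
\bibitem{AKMV} M.~Aganagic, A.~Klemm, M.~Mari\~no, C.~Vafa, The topological vertex, \emph{Comm. Math. Phys.} 254 (2005).
\bibitem{B1} P.~Bousseau, Tropical refined curve counting from higher genera and lambda classes, \emph{Invent. Math.} 215 (2019).
\bibitem{B2} P.~Bousseau, The quantum tropical vertex, \emph{Geom. Topol.} 24 (2020); arXiv:1806.11495.
\bibitem{BBvG1} P.~Bousseau, A.~Brini, M.~van Garrel, Stable maps to Looijenga pairs, \emph{Geom. Topol.} 28 (2024).
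\bibitem{BBvG2} P.~Bousseau, A.~Brini, M.~van Garrel, Stable maps to Looijenga pairs: orbifold examples, \emph{Lett. Math. Phys.} 111 (2021); arXiv:2012.10353.
\bibitem{BS} A.~Brini, Y.~Schuler, On quasi-tame Looijenga pairs, \emph{Commun. Number Theory Phys.} 17 (2023).
\bibitem{DP} N.~Do, B.~Parker, The tropological vertex, arXiv:2205.02555.
\bibitem{FS} S.~A.~Filippini, J.~Stoppa, Block--G\"ottsche invariants from wall-crossing, \emph{Compos. Math.} 151 (2015).
\bibitem{vGGR} M.~van Garrel, T.~Graber, H.~Ruddat, Local Gromov--Witten invariants are log invariants, \emph{Adv. Math.} 350 (2019).
\bibitem{vGNS} M.~van Garrel, N.~Nabijou, Y.~Schuler, Gromov--Witten theory of bicyclic pairs, arXiv:2310.06058.
\bibitem{G} M.~Gross, Mirror symmetry for $\PP^2$ and tropical geometry, \emph{Adv. Math.} 224 (2010).
\bibitem{GHK} M.~Gross, P.~Hacking, S.~Keel, Mirror symmetry for log Calabi--Yau surfaces I, \emph{Publ. Math. IH\'ES} 122 (2015).
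\bibitem{GPS} M.~Gross, R.~Pandharipande, B.~Siebert, The tropical vertex, \emph{Duke Math. J.} 153 (2010).
\bibitem{KSU} P.~Kennedy-Hunt, Q.~Shafi, A.~Urundolil Kumaran, Refined curve counting with descendants and quantum mirrors, \emph{\'Epijournal G\'eom. Alg\'ebrique} 10 (2026).
\bibitem{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem{K} Y.~Konishi, Integrality of Gopakumar--Vafa invariants of toric Calabi--Yau threefolds, \emph{Publ. RIMS} 42 (2006).
\bibitem{LLLZ} J.~Li, C.-C.~M.~Liu, K.~Liu, J.~Zhou, A mathematical theory of the topological vertex, \emph{Geom. Topol.} 13 (2009).
\bibitem{M} T.~Mandel, Theta bases and log Gromov--Witten invariants of cluster varieties, \emph{Trans. Amer. Math. Soc.} 374 (2021).
\bibitem{NT} T.~Nakatsu, K.~Takasaki, Melting crystal, quantum torus and Toda hierarchy, \emph{Comm. Math. Phys.} 285 (2009).
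\bibitem{OP} A.~Okounkov, R.~Pandharipande, Gromov--Witten theory, Hurwitz theory, and completed cycles, \emph{Ann. of Math.} 163 (2006).
\bibitem{R} D.~Ranganathan, Logarithmic Gromov--Witten theory with expansions, \emph{Algebr. Geom.} 9 (2022).
\bibitem{S} Y.~Schuler, The log-open correspondence for two-component Looijenga pairs, arXiv:2404.15412.
\bibitem{Yu} S.~Yu, Open/closed BPS correspondence and integrality, \emph{Comm. Math. Phys.} 405 (2024).
\bibitem{YZZ} S.~Yu, K.~Zhang, Z.~Zong, Multi-component open/relative/local correspondence, arXiv:2512.15074.
\end{thebibliography}

\end{document}
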